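\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}} \nc{\bZ}{\mathbb{Z}} \nc{\bR}{\mathbb{R}}
\nc{\cO}{\mathcal{O}} \nc{\cK}{\mathcal{K}} \nc{\cE}{\mathcal{E}}
\nc{\cL}{\mathcal{L}} \nc{\cM}{\mathcal{M}}
\nc{\fg}{\mathfrak{g}} \nc{\fp}{\mathfrak{p}} \nc{\fl}{\mathfrak{l}}
\nc{\fn}{\mathfrak{n}} \nc{\ft}{\mathfrak{t}} \nc{\fu}{\mathfrak{u}}
\nc{\fd}{\mathfrak{d}} \nc{\tp}{\mathtt{p}}
\nc{\Gl}{\mathfrak{gl}} \nc{\So}{\mathfrak{so}} \nc{\Symp}{\mathfrak{sp}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\diag}{\operatorname{diag}} \nc{\Gad}{G_{\mathrm{ad}}}

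\begin{document}
\title{Companion matrices and the image of the parabolic Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baraglia and Kamgarpour describing the image of the strongly parabolic Hitchin map for classical groups and $G_2$. A companion matrix, conjugated by a suitable element of the extended affine Weyl group, is a section of the local Hitchin map. In particular, the local image is closed. A variant of this matrix handles the ``bad parabolics'' in Type $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The Hitchin map \cite{Hi87} sends a Higgs field to its invariant polynomials. If the field has a simple pole with residue in the nilpotent radical of a parabolic, then these polynomials have poles too. Baraglia and Kamgarpour \cite{BK} found that the orders of the poles are governed by the fundamental degrees of the Levi. The purpose of this paper is to derive their result from elementary linear algebra. We begin with the local statement.

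\subsection{Main local result}
Let $G$ be a simply connected simple complex group of rank $n$, of classical type or of Type $G_2$, with Lie algebra $\fg$ and adjoint group $\Gad$. Let $V$ be the standard representation of $\fg$ (of dimension $7$ for $G_2$). Put $N=\dim V$ and write
\[
\det(\lambda-\phi)=\lambda^N+c_1(\phi)\lambda^{N-1}+\cdots+c_N(\phi).
\]

\begin{ass}\label{ass:gen}
The generators $(Q_1,\dots,Q_n)$ of $\bC[\fg]^G$ are
\begin{itemize}
\item $(c_2,c_3,\dots,c_{n+1})$ in Type $A_n$;
\item $(c_2,c_4,\dots,c_{2n})$ in Types $B_n$ and $C_n$;
\item $(c_2,c_4,\dots,c_{2n-2},p_n)$ in Type $D_n$, where $p_n$ is the Pfaffian and $p_n^2=c_{2n}$;
\item $(c_2,c_6)$ in Type $G_2$.
\end{itemize}
\end{ass}

Set $d_i=\deg Q_i$, $\cO=\bC[\![t]\!]$ and $\cK=\bC(\!(t)\!)$. The local Hitchin map is $\chi=(Q_1,\dots,Q_n):\fg(\cK)\to\cK^n$. Given a parabolic subalgebra with Levi decomposition $\fp=\fl\oplus\fn$, the local parabolic Higgs fields form the space
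\[
\tp^\perp=t^{-1}\fn\oplus\fg(\cO).
\]
In Types $B$, $C$ and $D$, the subalgebra $\fp$ is the stabiliser of an isotropic flag. If its steps have dimensions $r_1,\dots,r_\ell$ and $s=n-\sum r_q$, then $\fl$ is the product of the $\Gl_{r_q}$ with $\So_{2s+1}$, $\Symp_{2s}$ or $\So_{2s}$, respectively.

\begin{ass}\label{ass:good}
In Type $D$, we have $r_q\le 2s$ for all $q$. In the other types, $\fp$ is arbitrary.
\end{ass}

\begin{ntn}\label{n:m}
Outside Type $D$, let $m_1\le\cdots\le m_n$ be the fundamental degrees of $\fl$. In Type $D$, let $m_n=s$ be the degree of the Pfaffian of $\So_{2s}$, and let $m_1\le\cdots\le m_{n-1}$ be the other fundamental degrees of $\fl$.
\end{ntn}

\begin{thm}\label{t:main}
If Assumptions \ref{ass:gen} and \ref{ass:good} hold, then
\[
\chi(\tp^\perp)=\bigoplus_{i=1}^n t^{-d_i+m_i}\cO .
\]
Moreover, $\chi:\tp^\perp\to\chi(\tp^\perp)$ has a section which is affine-linear over $\cO$.
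\end{thm}

The main local theorem of \cite{BK} is this equality for the closure of $\chi(\tp^\perp)$, with the further hypothesis $s\ge2$ in Type $D$. Beyond Type $A$, both the closedness of the image and the existence of a section are left open in \cite[\S1]{BK}.

\begin{rem}\label{r:order}
In \cite[\S1.1]{BK}, all the $m_i$ are put in increasing order, even in Type $D$. That ordering has to be corrected as in Notation \ref{n:m}. For example, if $\fl=\Gl_1\times\So_6\subset\So_8$, then $p_4$ can have a simple pole on $\tp^\perp$, and the right sequence is $(1,2,4,3)$. Our ordering agrees with the one used in \cite[\S5.2]{BK}.
\end{rem}

The inclusion $\subseteq$ in Theorem \ref{t:main} is an estimate of the kind found in \cite[\S9]{KL}. We read it off from the coranks of principal minors. For $\supseteq$, we take a companion matrix that does not depend on $\fp$, and move $\tp^\perp$ by the extended affine Weyl group until it contains that matrix. Finding the right element amounts to sorting a list of real numbers. In Type $A$, this is a reformulation of the construction in \cite[\S2.2]{BK}, which was our starting point. In the other types, the proof in \cite{BK} passes through Higgs bundles on a curve with auxiliary marked points, and rests on the dimension formula for the parahoric Hitchin base \cite{BKV}. Our proof, which is contained in \S\ref{s:proof}, uses no curve and no theory of nilpotent orbits.

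\begin{exam}
Let $\fg=\Symp_4$, for an antidiagonal form with alternating signs, and let $\fp$ be the stabiliser of the second coordinate line. Then $(m_1,m_2)=(1,2)$. Conjugation by $\diag(1,1,t,t)$ sends
\[
\begin{pmatrix}0&0&0&-a_2\\ 1&0&-a_1&0\\ 0&1&0&0\\ 0&0&1&0\end{pmatrix}
\quad\text{to}\quad
\begin{pmatrix}0&0&0&-a_2/t\\ 1&0&-a_1/t&0\\ 0&t&0&0\\ 0&0&1&0\end{pmatrix}.
\]
Both matrices have characteristic polynomial $\lambda^4+a_1\lambda^2+a_2$. The second lies in $t\tp^\perp$ exactly when $a_1\in t\cO$ and $a_2\in t^2\cO$.
\end{exam}

\begin{rem}
Companion matrices for classical Lie algebras are well known; cf.\ \cite{DS}, and see \cite{HN} for a recent treatment that includes $G_2$. The lattices $\fu_y$ used below are those of Moy and Prasad \cite{MP}. Our contribution is the choice of the point $y$.

There is other related work. Panyushev and Yakimova \cite[\S4]{PY}, building on \cite{PPY}, prove in Types $A$ and $C$, and for some parabolics in Type $B$, that the leading terms of the $Q_i$ along $\fn$ are algebraically independent. They also express the degrees of these terms through those of $\fl$. Hitchin bases for more general nilpotent residues are studied in \cite{BDDP,WWW24,WWW25} by means of Spaltenstein's factorisation of characteristic polynomials \cite{Sp}. In particular, \cite{WWW24} constructs rational points on generic Hitchin fibres in Types $B$ and $C$.
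\end{rem}

\begin{rem}
If Assumption \ref{ass:good} fails, then the description of the image in \cite{BK} involves nonlinear conditions. We recover it, again without taking closures, in \S\ref{s:TypeD} and \S\ref{ss:globalD}. These sections are not needed for Theorems \ref{t:main} and \ref{t:global}.
\end{rem}

\subsection{Main global result}
Fix a smooth projective complex curve $X$ of genus $g>1$, with canonical bundle $\Omega$, and a point $x\in X$. Let $P\subseteq G$ be the subgroup with Lie algebra $\fp$. We write $\cM_{G,P}$ for the stack of $G$-bundles $\cE$ equipped with a $P$-reduction at $x$ and a field $\phi\in\Gamma(X,\ad(\cE)\otimes\Omega(x))$ with residue in $\fn$. Here $\fg$ is identified with its dual. The Hitchin map is $h_{G,P}(\cE,\phi)=(Q_1(\phi),\dots,Q_n(\phi))$.

\begin{thm}\label{t:global}
If Assumptions \ref{ass:gen} and \ref{ass:good} hold, then
\[
h_{G,P}(\cM_{G,P})=\bigoplus_{i=1}^n\Gamma\bigl(X,\Omega^{d_i}((d_i-m_i)x)\bigr).
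\]
\end{thm}

This combines the main global theorem of \cite{BK} with the surjectivity deduced from it in \cite[\S5.1]{BK}. Type $A$ goes back to \cite{SS}. We prove it in \S\ref{s:global} by placing the same companion matrix on the curve.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Setup}
Put $\fu=t\tp^\perp=\fn+t\fg(\cO)$. By homogeneity, the equality to be proved is
\[
\chi(\fu)=\bigoplus_i t^{m_i}\cO .
\]
Fix a Cartan subalgebra $\ft\subseteq\fl$, with Weyl group $W$ and coweight lattice $\Lambda\subset\ft_\bR$. Choose $\xi\in\ft_\bR$ which \emph{defines} $\fp$, in the following sense: $\fl$ is the centraliser of $\xi$, the sum of the positive eigenspaces of $\ad\xi$ is $\fn$, and the eigenvalues of $\xi$ on $V$ lie in $(-\frac12,\frac12)$. In Types $B$, $C$ and $D$, we take the coordinates of $\xi$ to be, up to sign, distinct numbers $\xi_q\in(0,\frac12)$ with multiplicities $r_q$, together with $s$ zeros.

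Let $V_1,V_2,\dots$ be the eigenspaces of $\xi$ on $V$, in decreasing order of eigenvalue. Thus $\fn V_q\subseteq V_1+\cdots+V_{q-1}$. For $M\ge0$, set
\[
\nu(M)=\sum_q\min(\dim V_q,M).
\]

\subsection{The inclusion $\subseteq$}

\begin{lem}\label{l:bound}
Let $\phi\in\fu$ and let $M\ge0$ be an integer. If $j>\nu(M)$, then $t^{M+1}$ divides $c_j(\phi)$.
\end{lem}

\begin{proof}
Up to sign, $c_j(\phi)$ is the sum of the principal $j\times j$ minors of $\phi$ in an eigenbasis of $\xi$. Any choice of $j>\nu(M)$ basis vectors includes more than $M$ from some $V_q$. Modulo $t$, the corresponding submatrix maps the span of the chosen vectors in $V_1+\cdots+V_q$ into the span of those in $V_1+\cdots+V_{q-1}$. Its corank modulo $t$ therefore exceeds $M$, so $t^{M+1}$ divides its determinant.
\end{proof}

\begin{cor}\label{c:bound}
If $\phi\in\fu$, then $Q_i(\phi)\in t^{m_i}\cO$ for all $i$.
\end{cor}

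\begin{proof}
The case $\fp=\fg$ is trivial, and the case $m_i=1$ holds because $\phi(0)$ is nilpotent. Otherwise we apply Lemma \ref{l:bound} with $M=m_i-1\ge1$.

In Type $A$, the number of $m_j$ which are at most $M$ is $\nu(M)-1$. In Types $B$ and $C$, it is
\[
\sum_q\min(r_q,M)+\min(s,\lfloor M/2\rfloor)=\lfloor\nu(M)/2\rfloor .
\]
This number is less than $i$, so $\nu(M)<d_i$, as required.

In Type $D$ with $i<n$, Assumption \ref{ass:good} gives $M<2s$, and the same count holds for $m_1,\dots,m_{n-1}$. For $i=n$, we have $\nu(2s-1)<2n$, so $t^{2s}$ divides $c_{2n}=p_n^2$.

In Type $G_2$, the only case left is $m_2=2$, with $\fp$ maximal. Then $\xi$ is killed by a root, so it has at most five distinct eigenvalues on $V$. Hence $\nu(1)<6$.
\end{proof}

\subsection{Companion matrices}\label{ss:companion}
We define elements $e,f_1,\dots,f_n\in\fg$ using a basis $(v_i)$, ordered by index. In every type, $e$ sends each $v_i$ to the next one and kills the last. We write $E_{i,j}$ for the matrix unit $v_j\mapsto v_i$.
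\begin{itemize}
\item Type $A_n$. The basis is $v_0,\dots,v_n$, and $f_i=-E_{0,i}$.
\item Type $B_n$. The basis is $v_{-n},\dots,v_n$, and the form is antidiagonal with $\langle v_i,v_{-i}\rangle=(-1)^i$. Thus $\fg$ is spanned by the $E_{i,j}-(-1)^{i-j}E_{-j,-i}$. Put $f_i=-\frac12(E_{-i,i-1}+E_{1-i,i})$.
\item Type $C_n$. The basis is $v_{-n},\dots,v_{-1},v_1,\dots,v_n$, and the symplectic form is antidiagonal with $\langle v_i,v_{-i}\rangle=(-1)^i$ for $i>0$. Put $f_i=-E_{-i,i}$.
\item Type $D_n$. Start from Type $B_{n-1}$ and adjoin an orthogonal vector $z$ with $\langle z,z\rangle=-1$, killed by $e,f_1,\dots,f_{n-1}$. Let $f_n$ be a nonzero multiple, fixed below, of the operator $z\mapsto v_{1-n}$, $v_{n-1}\mapsto(-1)^{n-1}z$, which kills the other basis vectors.
\item Type $G_2$. Let $\alpha$ and $\beta$ be the short and long simple roots, and let $\theta=3\alpha+2\beta$. Take $e=e_\alpha+e_\beta$, a lowest weight vector $v_{-3}$, and $v_i=e^{i+3}v_{-3}$. The weights of $v_1,v_2,v_3$ are $\alpha$, $\alpha+\beta$, $2\alpha+\beta$, and the invariant form is a multiple of that of Type $B_3$. Hence $f_1=-\frac12(E_{1,2}+E_{-2,-1})$ and $f_2=-\frac12(E_{-3,2}+E_{-2,3})$ span the root spaces of $-\beta$ and $-\theta$.
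\end{itemize}
After conjugating $\fp$, we may assume that $\ft$ is diagonal in this basis, with $v_0,z$ replaced by $v_0\pm z$ in Type $D$. For $a\in\cK^n$, put
\[
\kappa(a)=e+a_1f_1+\cdots+a_nf_n .
\]

\begin{lem}\label{l:companion}
With a suitable scaling of $f_n$ in Type $D$, we have $\chi(\kappa(a))=a$.
\end{lem}

\begin{proof}
View a matrix $\phi$ as a weighted directed graph on the basis vectors. The permutation expansion of $\det(\lambda-\phi)$ is a sum over families of disjoint cycles. A family of $k$ cycles of total length $j$ contributes $(-1)^k\lambda^{N-j}$ times the product of its weights.

In Types $A$, $B$ and $C$, each arrow of an $f_i$ goes from an index $\ge0$ to an index $\le0$. So every cycle of $\kappa(a)$ passes through $v_0$ (through $v_1$ in Type $C$), and consists of one such arrow together with arrows of $e$. In particular, no two cycles are disjoint. The cycles closed by $f_i$ have length $d_i$ and total weight $-a_i$. Therefore $Q_i=a_i$.

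In Type $D$, the path $v_{n-1}\to z\to v_{1-n}$ closes one further cycle, of length $2n$. It leaves $c_2,\dots,c_{2n-2}$ unchanged and makes $p_n^2$ a nonzero constant times $a_n^2$. We scale $f_n$ so that $p_n=a_n$.

In Type $G_2$, there are two $2$-cycles, of total weight $-a_1$, and two $6$-cycles, of total weight $-a_2$. Hence $c_2=a_1$ and $c_6=a_2$.
\end{proof}

\subsection{The inclusion $\supseteq$}\label{ss:y}
For $y\in\ft_\bR$, the \emph{$y$-weights} of an element of $\fg$ are the eigenvalues of $\ad y$ occurring in it. Let $\fu_y\subset\fg(\cK)$ be the $\cO$-span of the elements $t^k\eta$ with $\eta\in\fg$, $[y,\eta]=c\eta$ and $k+c>0$. All $\xi$-weights lie in $(-1,1)$, so $\fu_\xi=\fu$. For $w\in W$ and $\omega\in\Lambda$, the definition gives
\[
\fu_{wy}=\Ad(w)\fu_y,\qquad \fu_{y+\omega}=\Ad(t^{-\omega})\fu_y .
\]
Thus $\fu_y$ is $\Gad(\cK)$-conjugate to $\fu$ whenever $y\in W\xi+\Lambda$.

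\begin{prop}\label{p:y}
There exist $\xi$ defining $\fp$ and $y\in W\xi+\Lambda$ such that the $y$-weights of $e$ are positive and those of $f_i$ are greater than $-m_i$.
\end{prop}

This proposition completes the proof of Theorem \ref{t:main}. Indeed, it says that $\kappa(a)\in\fu_y$ for all $a\in\bigoplus t^{m_i}\cO$. A fixed conjugate of $\kappa$ therefore maps $\bigoplus t^{m_i}\cO$ into $\fu$, and it is a section of $\chi$ by Lemma \ref{l:companion}.

\begin{proof}[Proof of Proposition \ref{p:y}]
In each case the eigenvalues of $y$ on the $v_i$ will increase strictly with $i$, which is the condition on $e$.

\smallskip\noindent\emph{Type $A$.}
Let $\xi_q$ be the eigenvalue of $\xi$ on $V_q$. The numbers $m+\xi_q$, for $1\le m\le\dim V_q$, are distinct. Sort them as $y_0<\cdots<y_n$, and let $y$ be the traceless part of $\diag(y_0,\dots,y_n)$. The integers nearest to $y_0,\dots,y_n$ are $1,m_1,\dots,m_n$. So $f_i$ has weight
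\[
y_0-y_i>\tfrac12-(m_i+\tfrac12)=-m_i .
\]

\smallskip\noindent\emph{Types $B$ and $C$.}
Put $\epsilon=0$ in Type $B$ and $\epsilon=\frac12$ in Type $C$, so that $(\epsilon+\bZ)^n\subseteq\Lambda$. We attach a number to each fundamental degree of $\fl$:
\begin{itemize}
\item to the degree $m$ of $\Gl_{r_q}$, the unique number in $(\frac{m-1}2,\frac m2)$ congruent to $\epsilon\pm\xi_q$ modulo $\bZ$;
\item to the degree $2j$ of $\So_{2s+1}$ or $\Symp_{2s}$, the number $j-\epsilon$.
\end{itemize}
These numbers are distinct and positive. Sort them as $y_1<\cdots<y_n$, put $y_0=0$, and let $y$ act on $v_{\pm i}$ by $\pm y_i$. Since $W$ consists of all signed permutations, $y\in W\xi+\Lambda$.

A number attached to a degree $m$ lies in $[\frac{m-1}2,\frac m2]$. Sorting the numbers therefore sorts the degrees, and $y_i$ is attached to $m_i$. Hence $2y_i\le m_i$, with strict inequality in Type $C$. The weight of $f_i$ is $-2y_i$ in Type $C$, and $-y_i-y_{i-1}>-2y_i$ in Type $B$. In both cases it exceeds $-m_i$.

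\smallskip\noindent\emph{Type $D$.}
Apply the rule of Type $B$ to $m_1,\dots,m_{n-1}$, and let $y$ kill $v_0$ and $z$. Since $s\ge1$, one coordinate of $\xi$ vanishes, so $W\xi$ again contains all signed permutations of $\xi$. Thus $y\in W\xi+\Lambda$, and only $f_n$ remains to be checked. Its weight is $-y_{n-1}$. Each $y_i$ is either at most $s-1$ or less than some $r_q/2\le s$. Hence $y_{n-1}<s=m_n$.

\smallskip\noindent\emph{Type $G_2$.}
We need $\beta(y)<m_1$ and $\theta(y)<m_2$. For small $\epsilon>0$, take $y$ as follows.
\[
\begin{array}{c|c|c|c}
\text{roots of }\fl & (m_1,m_2) & (\alpha(y),\beta(y)) & \theta(y)\\ \hline
\text{none} & (1,1) & (\epsilon,\epsilon) & 5\epsilon\\
\text{two short} & (1,2) & (\epsilon,1-2\epsilon) & 2-\epsilon\\
\text{two long} & (1,2) & (\epsilon,1-3\epsilon) & 2-3\epsilon\\
\text{all} & (2,6) & (1,1) & 5
\end{array}
\]
Modulo $\Lambda$, these points are $(\epsilon,\epsilon)$, $(\epsilon,-2\epsilon)$, $(\epsilon,-3\epsilon)$ and $0$. The second is killed by the short root $2\alpha+\beta$, and the third by the long root $3\alpha+\beta$. So they define parabolics in the four conjugacy classes, as indicated.
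\end{proof}

\section{Local results for the remaining parabolics in Type $D$}\label{s:TypeD}

In this section, $\fp$ is any proper parabolic of $\So_{2n}$. We regard
\[
\nu(M)=2\sum_q\min(r_q,M)+\min(2s,M)
\]
as a concave piecewise linear function. Call an integer \emph{exceptional} if it is odd, greater than $2s$, and equal to some $r_q$.

Let $\delta_1\ge\cdots\ge\delta_\mu>0$ be the Jordan type of a generic element of $\fn$, that is, of a Richardson element. Put $\delta_0=\infty$, $\delta_j=0$ for $j>\mu$, and $\sigma(M)=\delta_1+\cdots+\delta_M$. We use the classical fact that $\delta$ is the $D$-collapse of the partition with partial sums $\nu(M)$; see \cite{He} and the account in \cite[\S2.1]{WWW25}. Explicitly,
\begin{equation}\label{eq:collapse}
\sigma(M)=\begin{cases}\nu(M)-1&\text{if $M$ is exceptional},\\ \nu(M)&\text{otherwise.}\end{cases}
\end{equation}

To a point $(c_2,\dots,c_{2n-2},p_n)\in\cO^n$ we attach the polynomial
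\[
F=\lambda^{2n}+c_2\lambda^{2n-2}+\cdots+c_{2n-2}\lambda^2+p_n^2=\sum_{M,j}\rho_{M,j}\,t^M\lambda^{2n-j}.
\]
For a part $d$ of $\delta$, let $J_d=\{M\ge0\mid\delta_M\ge d\ge\delta_{M+1}\}$. The following set was introduced in \cite[\S4]{BK}.

\begin{defe}
Let $\fd\subseteq\cO^n$ be defined by the conditions
\begin{enumerate}
\item[(i)] $\rho_{M,j}=0$ whenever $j>\sigma(M)$;
\item[(ii)] $\sum_{M\in J_d}\rho_{M,\sigma(M)}u^M$ is a square in $\bC[u]$ for every even part $d$.
\end{enumerate}
\end{defe}

Let $\iota$ be the involution $p_n\mapsto-p_n$. It is induced by an outer automorphism of $\fg$.

\begin{thm}\label{t:D}
If some $\delta_j$ is odd, then $\chi(\fu)=\fd$. Otherwise $\fd$ has two irreducible components, exchanged by $\iota$, and $\chi(\fu)$ is one of them.
\end{thm}

\subsection{The inclusion $\chi(\fu)\subseteq\fd$}
In \cite{BK}, this is deduced from \cite{Sp}. We show directly that the polynomial in (ii) is a constant times a skew-symmetric determinant.

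Conditions (i) and (ii) are closed and involve finitely many coefficients. So it suffices to treat $\phi\in\fu$ for which $\phi(0)$ has Jordan type $\delta$. By the Smith normal form, $V[\lambda]$ has a $\bC[\lambda]$-basis $w_1,\dots,w_{2n}$ with $(\lambda-\phi(0))w_k$ divisible by $\lambda^{\delta_k}$. Fix a part $d$, substitute $t=u\lambda^d$, and form the matrix
\[
B_{jk}(\lambda)=\langle w_j(-\lambda),(\lambda-\phi)w_k(\lambda)\rangle\in\bC[u][\![\lambda]\!].
\]
Up to a nonzero constant, $\det B=\sum\rho_{M,j}u^M\lambda^{dM+2n-j}$. Column $k$ of $B$ is divisible by $\lambda^{\min(\delta_k,d)}$, so $\det B$ is divisible by $\lambda^D$, where $D=\sum_k\min(\delta_k,d)$. We have $D\le dM+2n-\sigma(M)$, with equality exactly when $M\in J_d$. The sets $J_d$ cover $\{0,\dots,\mu\}$, so (i) follows. It also follows that the coefficient of $\lambda^D$ is the polynomial in (ii).

Suppose that $d$ is even. Then $B_{kj}(-\lambda)=-B_{jk}(\lambda)$, so row $j$ is divisible by $\lambda^{\min(\delta_j,d)}$. Divide each column $k$ by $\lambda^{\min(\delta_k,d)}$ and set $\lambda=0$. The result is block triangular for the index sets $\{k\mid\delta_k<d\}$ and $\{k\mid\delta_k\ge d\}$. The first diagonal block does not involve $u$, and the second is skew-symmetric. So the determinant is a square in $\bC[u]$, which proves (ii).

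\subsection{A larger companion matrix}
For $2\le j\le n$, let $f'_j\in\fg$ be the operator
\[
v_0\mapsto-v_{1-j},\qquad z\mapsto v_{1-j},\qquad v_{j-1}\mapsto(-1)^{j-1}(v_0+z),
\]
which kills the other basis vectors. Put $b_0=1$, $b_1=0$, and
\[
\kappa(a,b)=e+\sum_{i=1}^{n-1}a_if_i+\sum_{j=2}^nb_jf'_j,\qquad R(\lambda)=\sum_{j=0}^nb_j\lambda^{n-j}.
\]
As in Lemma \ref{l:companion}, all cycles pass through $v_0$. The new ones are closed by $v_0\to v_{1-k}$, by $v_{j-1}\to v_0$, or by $v_{j-1}\to z\to v_{1-k}$. They contribute $b_k\lambda^{2n-k}$, $(-1)^jb_j\lambda^{2n-j}$ and $(-1)^jb_jb_k\lambda^{2n-j-k}$, respectively. Hence
\begin{equation}\label{eq:RR}
\det(\lambda-\kappa(a,b))=(-1)^nR(\lambda)R(-\lambda)+\sum_{i=1}^{n-1}a_i\lambda^{2n-2i},\qquad p_n(\kappa(a,b))=\zeta b_n,
\end{equation}
for a constant $\zeta$ with $\zeta^2=(-1)^n$.

Take the numbers attached to the factors $\Gl_{r_q}$ by the rule of Type $B$, together with $0,1,\dots,s-1$, and sort them as $0\le y_0<\cdots<y_{n-1}$. Let $y$ act on $v_0\pm z$ by $\pm y_0$, and on $v_{\pm i}$ by $\pm y_i$ for $i\ge1$. Theorem \ref{t:D} is unaffected by applying the outer automorphism to $\fp$, so we may assume that $y\in W\xi+\Lambda$.

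The $y$-weights of $e$ are positive, those of $f_i$ exceed $-2y_i$, and $f'_j$ has weight $y_0-y_{j-1}$. The number of $y_i$ which are at most $M/2$ is $\lfloor\nu(M)/2\rfloor+1$ if $M<2s$, and $\nu(M)/2$ otherwise. The number of $y_i$ less than an integer $k\ge0$ is
\[
j_k:=\nu(2k)/2 .
\]
Consequently $e\in\fu_y$, and
\begin{equation}\label{eq:member}
\begin{aligned}
t^Mf_i&\in\fu_y&&\text{if $2i<\nu(M)$, or if $2i=\nu(M)$ and $M<2s$},\\
t^kf'_j&\in\fu_y&&\text{if $j\le j_k$}.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{t:D}}\label{ss:proofD}
For each maximal subinterval of $[2s,\infty)$ on which $\nu$ is affine, take its integers and delete any odd endpoint. Call the resulting sets \emph{segments}. They have even endpoints, they meet only at endpoints, and they cover the non-exceptional integers $M\ge2s$. By \eqref{eq:collapse}, the last segment is $\{M\ge\mu\}$, and each of the others is a single point or a set $J_d$ with $d$ even.

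Call $R$ \emph{admissible} if the coefficient of $t^k$ in $b_j\in\cO$ vanishes whenever $j>j_k$. Let $\gamma_k$ be the coefficient of $t^k$ in $b_{j_k}$. Then $\gamma_0=1$. The other $\gamma_k$ can be prescribed freely, because $\fp\ne\fg$ gives $j_1\ge2$.

Fix a point of $\fd$ and an admissible $R$, and put $S=F-(-1)^nR(\lambda)R(-\lambda)$. By concavity, $j_k+j_l\le\nu(k+l)$. When $k+l\ge2s$, equality holds exactly when $2k$ and $2l$ lie in a common segment. Together with (i), this shows that $S$ has no term $t^M\lambda^{2n-j}$ with $j>\nu(M)$. It also has no term with $j=\nu(M)$ and $M\ge2s$, provided that
\begin{equation}\label{eq:match}
\sum_{M\in J}\rho_{M,\nu(M)}u^M=\pm\Bigl(\sum_{2k\in J}\gamma_ku^k\Bigr)^2\qquad\text{for every segment }J.
\end{equation}
The sign here is $(-1)^{j_k}$, which is constant for $2k\in J$ because $\nu$ has even slope on $J$.

Let $\fd^+$ be the set of points of $\fd$ for which some admissible $R$ satisfies \eqref{eq:match} and $p_n=\zeta b_n$. For such a point, we can write $S=\sum_{i=1}^{n-1}a_i\lambda^{2n-2i}$. By \eqref{eq:RR} and \eqref{eq:member}, the matrix $\kappa(a,b)$ lies in $\fu_y$ and maps to the given point. Thus
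\[
\fd^+\subseteq\chi(\fu)\subseteq\fd .
\]

For every point of $\fd$, the left side of \eqref{eq:match} is a square. This is (ii) if $J=J_d$, it is clear if $J$ is a point, and for the last segment the left side is $p_n(u)^2$. So we can solve \eqref{eq:match} from left to right, choosing the sign of each square root to agree with the previous one at a shared endpoint, and with $\gamma_0=1$. The last equation gives $p_n=\pm\zeta b_n$. Hence $\fd=\fd^+\cup\iota\fd^+$.

If some $\delta_j$ is odd, then by \eqref{eq:collapse} either $s>0$ or there is an exceptional $M$. We may then negate all $\gamma_k$ with $k\ge s$, or all those with $2k>M$, respectively. This preserves \eqref{eq:match} and negates $b_n$. So $\fd^+=\fd$, as required.

If all $\delta_j$ are even, then the segments form an unbroken chain starting at $0$. A solution of \eqref{eq:match} with all $\gamma_k\ne0$ is then unique, so $\fd^+\ne\iota\fd^+$. The set $\fd^+$ is closed. Indeed, the map sending $(\gamma_1,\dots,\gamma_{\mu/2})$ to the $\rho_{M,\nu(M)}$ with $0<M<\mu$ and the $t^{\mu/2}$-coefficient of $p_n$ is weighted homogeneous and vanishes only at the origin, so it is finite. Now $\chi(\fu)$ is irreducible and lies between $\fd^+$ and $\fd^+\cup\iota\fd^+$. It therefore equals $\fd^+$, and $\fd^+$ and $\iota\fd^+$ are the components of $\fd$. \qed

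\section{Proof of the global results}\label{s:global}

\subsection{Proof of Theorem \ref{t:global}}
Put $\cL=\Omega(x)$, and trivialise it near $x$ by $dt/t$, where $t$ is a local coordinate. The germ of a parabolic Higgs field then lies in $\fu$. A section of $\cL^{d_i}$ has germ in $t^{m_i}\cO$ exactly when it is a section of $\Omega^{d_i}((d_i-m_i)x)$. So the inclusion $\subseteq$ is Corollary \ref{c:bound}.

For the converse, let $\rho^\vee\in\Lambda$ be the coweight with $[\rho^\vee,e]=e$, and let $\fg=\bigoplus\fg_k$ be the grading it defines. As in \cite{Hi92}, inducing $\cL^{-1}$ along $\rho^\vee$ gives a $\Gad$-bundle $\cE_0$ with
\[
\ad(\cE_0)\otimes\cL=\bigoplus_k\fg_k\otimes\cL^{1-k}.
\]

\begin{lem}\label{l:glue}
Let $\phi$ be a section of $\ad(\cE_0)\otimes\cL$ whose germ at $x$ lies in $\fu_y$ for some $y\in W\xi+\Lambda$. Then $(Q_1(\phi),\dots,Q_n(\phi))$ lies in the image of $h_{G,P}$.
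\end{lem}

\begin{proof}
Reglue $\cE_0$ on the disc around $x$ by an element of $\Gad(\cK)$ carrying $\fu_y$ to $\fu$. This gives a parabolic $\Gad$-Higgs bundle with the same invariant polynomials. It remains to pass from $\Gad$ to $G$, which we do by a standard Hecke modification.

A $\Gad$-bundle on $X$ lifts to $G$ if and only if its class in $\pi_1(\Gad)=\Lambda/(\text{coroot lattice})$ vanishes. Regluing at a point $x'\ne x$ by $\tau^\omega$, where $\tau$ is a coordinate at $x'$ and $\omega\in\Lambda$, shifts this class by $\omega$, up to a sign convention. Every class has a representative $\omega$ which is zero or minuscule, so that all positive roots take the value $0$ or $1$ on it \cite[Ch.~VIII, \S7.3]{Bo}.

Trivialise the bundle near $x'$ so that $\phi(x')$ lies in the positive Borel subalgebra. The negative root components of $\phi$ then vanish at $x'$, so $\Ad(\tau^\omega)\phi$ is regular there. We can therefore make the class vanish without changing $Q_i(\phi)$ or the data at $x$. Any lift to $G$ is the required point of $\cM_{G,P}$.
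\end{proof}

Now let $a_i\in\Gamma(X,\cL^{d_i})$ have germs in $t^{m_i}\cO$. Since $e\in\fg_1$ and $f_i\in\fg_{1-d_i}$, the matrix $\kappa(a)$ is a section of $\ad(\cE_0)\otimes\cL$. Its germ lies in $\fu_y$ by Proposition \ref{p:y}. By Lemmas \ref{l:companion} and \ref{l:glue}, the point $a$ is in the image of $h_{G,P}$. \qed

\begin{rem}
This proof does not use the hypothesis $g>1$. It also applies to several marked points with different parabolics, because $\kappa$ does not depend on $\fp$.
\end{rem}

\subsection{Global image in Type $D$}\label{ss:globalD}
Finally, we show that the local conditions of Theorem \ref{t:D} determine the global image; cf.\ \cite[\S5.2]{BK}.

\begin{thm}
For every proper parabolic in Type $D$, the image of $h_{G,P}$ consists of the points of $\bigoplus_i\Gamma(X,\cL^{d_i})$ whose germ at $x$ lies in $\chi(\fu)$.
\end{thm}

\begin{proof}
One inclusion is clear. For the other, take a point with germ in $\chi(\fu)=\fd^+$, and let $(\gamma_k)$ be a corresponding solution of \eqref{eq:match}. Put $b_n=p_n/\zeta$. For $0<2k<\mu$, the integers $j_k$ are distinct and satisfy $\max(2,k)\le j_k<n$. The bundle $\cL^{j_k}(-kx)$ thus has degree at least $4g-4\ge2g$, so it has no base points. Choose $b_{j_k}\in\Gamma(X,\cL^{j_k})$ with germ $\gamma_kt^k+O(t^{k+1})$, and set the remaining $b_j$ with $j\ge1$ equal to zero.

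The germ of $R$ is admissible and satisfies \eqref{eq:match}, and the coefficients $a_i$ of $S$ are global sections of $\cL^{2i}$. Since $f'_j\in\fg_{1-j}$, the matrix $\kappa(a,b)$ is a section of $\ad(\cE_0)\otimes\cL$. By \S\ref{ss:proofD}, it has the given invariant polynomials and its germ lies in $\fu_y$. Lemma \ref{l:glue} completes the proof.
\end{proof}

\begin{thebibliography}{WWW25}

\bibitem[BDDP]{BDDP} A.~Balasubramanian, J.~Distler, R.~Donagi and C.~Perez-Pardavila, \emph{The Hitchin image in type-D}, arXiv:2310.05880.

\bibitem[BK]{BK} D.~Baraglia and M.~Kamgarpour, \emph{On the image of the parabolic Hitchin map}, Q. J. Math. \textbf{69} (2018), 681--708. References are to arXiv:1703.09886.

\bibitem[BKV]{BKV} D.~Baraglia, M.~Kamgarpour and R.~Varma, \emph{Complete integrability of the parahoric Hitchin system}, arXiv:1608.05454.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 7 et 8}, Hermann, Paris, 1975.

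\bibitem[DS]{DS} V.~Drinfeld and V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[HN]{HN} T.~Hameister and B.~C.~Ng\^o, \emph{The companion section for classical groups}, arXiv:2407.00962.

\bibitem[He]{He} W.~Hesselink, \emph{Polarizations in the classical groups}, Math. Z. \textbf{160} (1978), 217--234.

\bibitem[Hi87]{Hi87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem[Hi92]{Hi92} N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

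\bibitem[PPY]{PPY} D.~Panyushev, A.~Premet and O.~Yakimova, \emph{On symmetric invariants of centralisers in reductive Lie algebras}, J. Algebra \textbf{313} (2007), 343--391.

\bibitem[PY]{PY} D.~Panyushev and O.~Yakimova, \emph{Parabolic contractions of semisimple Lie algebras and their invariants}, arXiv:1301.0249.

\bibitem[SS]{SS} P.~Scheinost and M.~Schottenloher, \emph{Metaplectic quantization of the moduli spaces of flat and parabolic bundles}, J. Reine Angew. Math. \textbf{466} (1995), 145--219.

\bibitem[Sp]{Sp} N.~Spaltenstein, \emph{Polynomials over local fields, nilpotent orbits and conjugacy classes in Weyl groups}, Ast\'erisque \textbf{168} (1988), 191--217.

\bibitem[WWW24]{WWW24} B.~Wang, X.~Wen and Y.~Wen, \emph{Springer correspondence and mirror symmetries for parabolic Hitchin systems}, arXiv:2403.07552.

\bibitem[WWW25]{WWW25} B.~Wang, X.~Wen and Y.~Wen, \emph{On the generic fibers and true base of parabolic $\mathrm{SO}_{2n}$-Hitchin systems}, arXiv:2508.15714.

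\end{thebibliography}

\end{document}
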